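\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\br}{{\bf r}}
\newcommand{\bP}{{\bm\Pi}}
\newcommand{\bka}{{\bm\kappa}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}}

\begin{document}

\title{Hall Anomaly near Matching Fields from Ginzburg--Landau Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ao proposed that vacancies in a pinned vortex lattice reverse the Hall
effect of a superconductor. I derive this mechanism, with error bounds,
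from the nonlinear time-dependent Ginzburg--Landau equations of a film
with periodic pinning. Near an integer or fractional matching field
$B_0$, and close to the transition line, the flux-flow Hall conductivity
is $\gamma_2 n/(B-B_0)$ instead of the clean value $\gamma_2 n/B$. Here
$n$ is the mean condensate density and $\gamma_2$ the reactive part of
the relaxation constant. This proves the vacancy formula for the
conductivity and determines the vacancy viscosity. The bound holds for
every solution, whatever the arrangement of the vortices, with constants
independent of the sample size. The reversal occurs for arbitrarily weak
pinning and any nonzero bare Hall angle, and a weak cosine potential
produces as many sign changes as one likes. Thermal noise is not included.
\end{abstract}

\maketitle

Many superconductors show a Hall voltage in the mixed state whose sign is
opposite to that in the normal state. One line of explanation places the
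sign in the force on a single vortex, for instance through the charge of
its core~\cite{charge}. In time-dependent Ginzburg--Landau (TDGL) theory
this information is carried by one material constant, the reactive part
$\gamma_2$ of the relaxation constant. For a clean film near the upper
critical field the condensate contributes
$\sigma_{xy}=\gamma_2n/B$~\cite{tdgl}. Whether pinning can reverse this
sign at fixed $\gamma_2$ has long been disputed. Vinokur {\it et al.}
argued that it leaves the Hall conductivity unchanged~\cite{vgfb}, while
several approximate theories give a sign that depends on
pinning~\cite{pin}.

Ao~\cite{ao} proposed that the mobile objects in a pinned vortex lattice
are its vacancies and interstitials, and that vacancies act like holes in
a filled band. His resistivity formulas rest on a reversed Magnus force
inferred by analogy, on treating the defects as independent particles, and
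on a defect viscosity that is left as a parameter. Later work compared the
activation energies of this picture with data~\cite{guo}. Defects of
opposite vorticity have also been invoked for the Hall reversal of
Josephson arrays near half a flux quantum per cell~\cite{jja}, and a sign
change has been measured at the matching field of a patterned
film~\cite{zechner}. The closest result within TDGL theory is numerical:
Nakai, Hayashi and Machida~\cite{nakai} found a reversal in samples with
random pins, and attributed it to currents circulating around pinned
vortices. I know of no controlled derivation of a pinning-induced reversal
from the TDGL equations.

Here I give one. Near a matching field $B_0$ of a periodic pinning array,
the time-averaged supercurrent driven by an electric field $\bE$ is
\be
 \bar\bJ\simeq\frac{\gamma_1n}{|B-B_0|}\,G\bE
   +\frac{\gamma_2n}{B-B_0}\,\bE\times\hat z ,
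 \label{law}
\ee
where $\gamma_1$ is the dissipative part of the relaxation constant and
$G$ is an anisotropy matrix. The resulting picture is set out in TABLE I.
No equation of motion for vortices or defects is assumed. The proof uses
an exact property of the array: a translation by one lattice vector leaves
the pinning and the nonlinearity unchanged, and is sensitive only to the
excess field $B-B_0$.

I now specify the model. The units are $\hbar=2e=2m^*=1$, with $m^*$ the
pair mass, and the flux quantum is $2\pi$. The film is thin enough for $B$
to be uniform. The equations are
\be
 \gamma D_t\psi=-f,\qquad f=(H+W+\alpha+b|\psi|^2)\psi,\qquad
 \sigma_n\nabla^2\phi=\nabla\cdot{\bf j},
 \label{tdgl}
\ee
where $\gamma=\gamma_1-i\gamma_2$, $D_t=\partial_t+i\phi$, and
\[
 H=\bP^2+V,\qquad
 \bP=-i\nabla-\tfrac12B\,\hat z\times\br+\bE t,\qquad
 {\bf j}=2\re\psi^*\bP\psi .
\]
The constants $\gamma_1$, $b$ and the normal conductivity $\sigma_n$ are
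positive. The local electric field is $\bE-\nabla\phi$, so the backflow of
normal current is included. The smooth periodic function $V$ describes the
array. The smooth function $W$ is any realization of additional disorder,
and $w=\max|W|$.

I call $B_0$ a matching field if it puts an integer number of flux quanta
in the cell of some lattice $\Lambda$ of periods of $V$. This includes
fractional matching. Let $\bR_1,\bR_2$ be a basis of $\Lambda$, and put
\[
 \delta=B-B_0,\qquad s=\operatorname{sgn}\delta,\qquad
 \ba=\tfrac12\delta\,\hat z\times\br-\bE t,\qquad \bP_0=\bP+\ba .
\]
The sample is a torus $\Omega$ of $L\times L$ cells, with $W$ and $\phi$
periodic and $\psi$ magnetically periodic. Flux quantization requires
$|\delta||\Omega|=2\pi N_d$. The integer $N_d\ge1$ is the net number of
vacancies ($\delta<0$) or interstitials ($\delta>0$). Norms and scalar
products on the torus or on a cell are spatial means, $\|\cdot\|$ is the
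$L^2$ norm, and $A[\psi]=\langle\psi,A\psi\rangle$.

Let $T_1,T_2$ be the magnetic translations by $\bR_1,\bR_2$ in the field
$B_0$. They commute with each other, with $\bP_0$ and with $V$. The Bloch
operators $H_0(\bk)=(\bP_0+\bk)^2+V$ act on $T$-periodic functions, those
with $T_jv=v$. Choose the phases of the $T_j$ so that the lowest
eigenvalue reaches its minimum $\cE_0$ at $\bk=0$. Put
$K_0=\bP_0^2+V-\cE_0$, and let the row $u=(u^1,\dots,u^d)$ be an
orthonormal basis of the $T$-periodic null space of $K_0$. The only
assumption on the array is the following.

\st{Condition M} {\it The value $\cE_0$ is reached at no other point of
the Brillouin zone, and, as $d\times d$ matrices,}
\be
 \langle u,\bP_0u\rangle=0,\qquad
 \delta_{\mu\nu}1_d-4\langle\Pi_{0\mu}u,K_0^{-1}\Pi_{0\nu}u\rangle
 =m_{\mu\nu}1_d ,
 \label{M}
\ee
{\it with $\re m$ positive definite.}

\medskip
For $d=1$ this says that the lowest band has a unique nondegenerate
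minimum. It is verified for weak arrays in Proposition 3 below. Write
$\re m=gG$ with $g>0$ and $\det G=1$. If $V$ and $\Lambda$ have a
threefold or fourfold axis, then $G=1$.

Let $\cE_B$ be the lowest eigenvalue of $H$, minimized over constant
shifts of the vector potential, and set
\[
 K=H-\cE_B\ge0,\qquad \tau=-\alpha-\cE_B .
\]
Thus $\tau$ is proportional to the distance in temperature below the
transition line of the patterned film. Let $N(t)=\|\psi\|^2$, let $\bJ(t)$
be the spatial mean of ${\bf j}$, and let
\[
 F=(K+W-\tau)[\psi]+\tfrac b2\|\psi\|_4^4
\]
be the free energy density. A bar denotes the long-time average, taken
along any sequence of times for which the averages converge, and
$n=\bar N$.

\st{Theorem 1} {\it Assume Condition M, $\tau>0$ and $w\le\tau$. Put
$\epsilon=|\delta|+\tau$ and
\be
 \theta=\left[\frac{\gamma_1(\tau+\delta^2)}{|\gamma||\delta|}
   +\frac{|\gamma|\tau}{b\sigma_n|\delta|}\right]^{1/2}
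   +\epsilon+\frac{|\gamma|^2|\bE|}{\gamma_1|\delta|}.
 \label{theta}
\ee
There are constants $c,C>0$, depending only on $V$, $\Lambda$ and $B_0$,
such that for $\theta\le c$ every solution of Eq.~(\ref{tdgl}) obeys}
\be
 \left|\bar\bJ-\frac{\gamma_1n}{|\delta|}G\bE
   -\frac{\gamma_2n}{\delta}\bE\times\hat z\right|
 \le\frac{Cn}{|\delta|}
   \left(\theta|\gamma||\bE|+\epsilon^2+w\epsilon^{1/2}\right).
 \label{main}
\ee

The last two terms allow for a depinning current of the defects. The
second theorem shows that superconductivity survives at electric fields
for which these terms are negligible.

\st{Theorem 2} {\it Assume Condition M. Fix $N_d$, $\gamma$, $b$ and a
number $\lambda>0$ that is not an integer multiple of $2g$, and let
$\tau=\lambda|\delta|$. There is $c_1>0$ such that, if $|\delta|\le c_1$,
$w\le c_1|\delta|$ and $|\bE|\le c_1|\delta|^{3/2}$, then states with
$F<0$ exist, and every solution starting from one has
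$c_1\tau/b\le n\le2\tau/b$.}

\medskip
The proofs begin with the states of low energy. That a small excess field
produces Landau levels at a band edge is well known~\cite{levels}. I need
this fact in the form of inequalities that are uniform in $L$, and I
derive them with the standard tools of localization~\cite{simon} and the
effective-mass expansion~\cite{lk}. Until Theorem 1 is proved, $c$ and $C$
denote constants depending only on $V$, $\Lambda$ and $B_0$, and
$|\delta|$ is small.

Let $\bka=-i\nabla-\ba$, so that $[\kappa_x,\kappa_y]=i\delta$. An
envelope is a column $\Phi$ of $d$ functions on $\Omega$ that are
magnetically periodic for the field $\delta$. Define the unitary
translations $U_j$ and the crystal momentum $\bp$ by
\[
 U_j=e^{-i\bR_j\cdot\ba}\,T_j,\qquad
 \bR_j\cdot\bp=\frac{U_j-U_j^{-1}}{2i},\qquad j=1,2 .
\]
The $U_j$ preserve the boundary conditions, commute with $V$, and
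translate $|\psi|$ by $\bR_j$. Direct calculation gives
\be
 U_j^{-1}\bP U_j=\bP+\delta\,\hat z\times\bR_j,\qquad
 \partial_tU_j=i(\bR_j\cdot\bE)U_j,
 \label{U}
\ee
and, for any row $v$ of $T$-periodic functions,
\be
 \bP(v\Phi)=(\bP_0v)\Phi+v\bka\Phi,\qquad
 U_j(v\Phi)=v\,e^{i\bR_j\cdot\bka}\Phi .
 \label{prod}
\ee

\st{Lemma 1} {\it There is $C_0$ such that, with
$Q=H-\cE_0+C_0|\delta|$, every $\psi$ can be written as
$\psi=u\Phi+\zeta$ with}
\be
 \|\Phi\|\le C\|\psi\|,\qquad
 \|\bka\Phi\|^2+\|\zeta\|^2+\|\bP\zeta\|^2\le CQ[\psi].
 \label{env}
\ee

\pf{Proof} Condition M, second-order perturbation theory and compactness
give $H_0(\bk)-\cE_0\ge c|\bk|^2$ throughout the Brillouin zone. For
$T$-periodic $v$ let $v'=v-u\langle u,v\rangle$ and
$X^2=\|v'\|^2+\|\bP_0v'\|^2$. Then $K_0[v]\ge cX^2$, and the first of
Eqs.~(\ref{M}) gives $|\langle v,\bP_0v\rangle|\le C\|v\|X$. Hence
$(H_0(\bk)-\cE_0)[v]\ge cX^2-C|\bk|^2\|v\|^2$. The two lower bounds
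together give
\[
 |\bk|^2\|v\|^2+X^2\le C\,(H_0(\bk)-\cE_0)[v].
\]
In the rest of this proof norms are integrals. Expand a function on the
plane in Bloch waves, $\psi=\int e^{i\bk\cdot\br}v_\bk\,d^2k$, and put
$\Phi=\int e^{i\bk\cdot\br}\langle u,v_\bk\rangle\,d^2k$ and
$\zeta=\psi-u\Phi$. By Parseval's identity,
\be
 \|\Phi\|\le\|\psi\|,\qquad
 \|\nabla\Phi\|^2+\|\zeta\|^2+\|\bP_0\zeta\|^2\le CK_0[\psi].
 \label{env0}
\ee

Suppose next that $\psi$ is supported in a disc of radius at most
$\ell=|\delta|^{-1/2}$. Change the gauge so that $\ba$ vanishes at the
center, and cut $\ba$ off outside the disc so that $|\ba|\le C/\ell$ and
$|\nabla\ba|\le C/\ell^2$. Then
\[
 (H-\cE_0)[\psi]\ge K_0[\psi]-2\re\int\ba\cdot\psi^*\bP_0\psi .
\]
By Eq.~(\ref{env0}), $\psi^*\bP_0\psi$ differs from
$\Phi^\dagger(u^\dagger\bP_0u)\Phi$ by at most
$C\|\psi\|K_0[\psi]^{1/2}$ in $L^1$. Each entry of $u^\dagger\bP_0u$ is
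periodic with zero mean, so it is the divergence of a bounded periodic
field. After one integration by parts the last integral is therefore at
most $C\ell^{-1}\|\psi\|K_0[\psi]^{1/2}+C\ell^{-2}\|\psi\|^2$ in modulus.
It follows that
\be
 K_0[\psi]\le2(H-\cE_0)[\psi]+C|\delta|\|\psi\|^2 .
 \label{patch}
\ee

Since $N_d\ge1$, discs of radius $c\ell$ embed in the torus. Choose real
functions $\chi_\beta$ supported in such discs, with bounded overlap,
$\sum\chi_\beta^2=1$ and $|\nabla\chi_\beta|\le C/\ell$. The identity
$\sum H[\chi_\beta\psi]=H[\psi]+\sum\|\psi\nabla\chi_\beta\|^2$ and
Eq.~(\ref{patch}) give, for $C_0$ large,
\[
 \sum_\beta K_0[\chi_\beta\psi]+|\delta|\|\psi\|^2\le2Q[\psi],
\]
each term being taken in the gauge of its own disc. Decompose
$\chi_\beta\psi=u\Phi_\beta+\zeta_\beta$ as in Eq.~(\ref{env0}) and return
to the original gauge. Then $\Phi=\sum\chi_\beta\Phi_\beta$ and
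$\zeta=\sum\chi_\beta\zeta_\beta$ satisfy Eq.~(\ref{env}).
\hfill$\square$

\st{Lemma 2} {\it At every time, $K$ has an eigenvalue below
$C|\delta|^{3/2}$. For fixed $\lambda'$ and $\delta\to0$, all its
eigenvalues below $\lambda'|\delta|$ lie within $O(|\delta|^{3/2})$ of
integer multiples of $2g|\delta|$. For every $\psi$,}
\begin{align}
 \|(U_j-1)\psi\|^2&\le C\left(K[\psi]+|\delta|\|\psi\|^2\right),
 \label{A}\\
 \|(G\bp-is\,\hat z\times\bp)\psi\|^2
  &\le C\left(K[\psi]+\delta^2\|\psi\|^2\right).
 \label{B}
\end{align}

\pf{Proof} Repeated Greek indices $\mu,\nu$ are summed. By
Eqs.~(\ref{M}) there are smooth $T$-periodic solutions of
\[
 K_0u_\nu=-2\Pi_{0\nu}u,\qquad
 K_0u_{\mu\nu}=(m_{\mu\nu}-\delta_{\mu\nu})u-2\Pi_{0\mu}u_\nu .
\]
Put $I\Phi=u\Phi+u_\nu\kappa_\nu\Phi+u_{\mu\nu}\kappa_\mu\kappa_\nu\Phi$.
By Eq.~(\ref{prod}), $(H-\cE_0)I\Phi$ equals
$u\,m_{\mu\nu}\kappa_\mu\kappa_\nu\Phi$ plus terms with three or four
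factors of $\bka$ and bounded coefficients. The operator
$m_{\mu\nu}\kappa_\mu\kappa_\nu$ has Landau levels ${\cal L}_l$ with
energies
\[
 \omega_l=g|\delta|(2l+1)-\delta\im m_{xy},\qquad l=0,1,\dots
\]
On a fixed level each factor of $\bka$ is of order $|\delta|^{1/2}$. For
$\Phi\in{\cal L}_l$ this gives
\be
 \|I\Phi-u\Phi\|\le C_l|\delta|^{1/2}\|\Phi\|,\qquad
 \|(H-\cE_0-\omega_l)I\Phi\|\le C_l|\delta|^{3/2}\|\Phi\| .
 \label{quasi}
\ee
The matrix $u^\dagger u-1_d$ is periodic with zero mean, so integration by
parts gives $\|u\Phi\|^2=\|\Phi\|^2+O(\|\Phi\|\|\bka\Phi\|)$. Hence $H$
has an eigenvalue within $C|\delta|^{3/2}$ of $\cE_0+\omega_0$.

Conversely, let $Q[\psi]\le C'|\delta|\|\psi\|^2$ with $C'$ fixed, and let
$\Phi_l$ be the Landau components of the envelope in Lemma 1. The levels
above $l_0$ carry a norm of at most $C(C'/l_0)^{1/2}\|\psi\|$. Choosing
first $l_0$ large and then $|\delta|$ small, we get
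\be
 \Big\|\psi-\sum_{l\le l_0}I\Phi_l\Big\|\le\tfrac14\|\psi\|,\qquad
 \|\Phi_l\|\le C\|\psi\| .
 \label{complete}
\ee
If $\psi$ is a normalized eigenfunction, its overlap with some $I\Phi_l$
is at least $3/[4(l_0+1)]$. By Eq.~(\ref{quasi}) its eigenvalue is then
$\cE_0+\omega_l+O(|\delta|^{3/2})$. All of this is uniform in constant
shifts of the vector potential, so
$\cE_B=\cE_0+\omega_0+O(|\delta|^{3/2})$. This proves the statements about
the spectrum and shows that $Q\le K+C|\delta|$. Equation~(\ref{A}) now
follows from Eqs.~(\ref{prod}) and (\ref{env}), because
$|e^{ix}-1|\le|x|$.

Let $P$ be the spectral projection of $K$ on $[0,g|\delta|]$. For
$1\le l\le l_0$, Eq.~(\ref{quasi}) gives
$\|PI\Phi_l\|\le C|\delta|^{1/2}\|\Phi_l\|$. For $\psi$ in the range of
$P$, Eq.~(\ref{complete}) then gives
$\|\psi-PI\Phi_0\|\le\frac12\|\psi\|$. Repeating this on the remainder and
summing the geometric series shows that, for any $\psi$, there is
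$\Phi\in{\cal L}_0$ with $P\psi=PI\Phi$ and $\|\Phi\|\le C\|\psi\|$. The
difference $\xi=\psi-I\Phi$ obeys $P\xi=0$, and so
\[
 g|\delta|\|\xi\|^2\le K[\xi]
 \le2K[\psi]+\frac{2\|KI\Phi\|^2}{g|\delta|}
 \le2K[\psi]+C\delta^2\|\psi\|^2 .
\]
By Eq.~(\ref{A}), $\|\bp\xi\|^2$ is bounded by the right side of
Eq.~(\ref{B}).

It remains to treat $I\Phi$. Equation~(\ref{prod}) and
$|\sin x-x|\le x^2$ give $\|\bp I\Phi-u\bka\Phi\|\le C|\delta|\|\psi\|$.
The $2\times2$ matrix ${\cal G}=G-is\,\hat z\times$ is Hermitian, with
positive trace and zero determinant, so it is positive semidefinite. Also
$\bka\cdot{\cal G}\bka=\bka\cdot G\bka-|\delta|$ vanishes on
${\cal L}_0$. Hence ${\cal G}\bka\Phi=0$, and Eq.~(\ref{B}) follows.
\hfill$\square$

\medskip
I come to the dynamics and to the force on the defects.
Equations~(\ref{tdgl}) give the balance laws
\begin{align}
 \dot N&=-\frac{2\gamma_1}{|\gamma|^2}
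   \left\{(K+W-\tau)[\psi]+b\|\psi\|_4^4\right\},\label{N}\\
 \dot F&=\bE\cdot\bJ-2\gamma_1\|D_t\psi\|^2-\sigma_n\|\nabla\phi\|^2 .
 \label{F}
\end{align}
By the definition of $\cE_B$, $K[\psi]+\bk\cdot\bJ+|\bk|^2N\ge0$ for all
$\bk$, so
\be
 |\bJ|\le2\left(NK[\psi]\right)^{1/2}.
 \label{J}
\ee
Since $\|\psi\|_4^4\ge N^2$, Eq.~(\ref{N}) keeps $N$ bounded, and then $F$
is bounded below. Equations~(\ref{F}) and (\ref{J}) bound the $H^1$ norm
on finite time intervals. The nonlinear terms are locally Lipschitz from
$H^1$ to $L^2$, so by standard parabolic theory solutions exist for all
time and are smooth for $t>0$. Averaging the two laws, and using
Eq.~(\ref{A}), gives
\begin{gather}
 \overline{K[\psi]}+b\,\overline{\|\psi\|_4^4}\le2\tau n,\qquad
 \overline{\|(U_j-1)\psi\|^2}\le C\epsilon n,\label{av}\\
 \cP\equiv2\gamma_1\overline{\|D_t\psi\|^2}
   +\sigma_n\overline{\|\nabla\phi\|^2}\le\bE\cdot\bar\bJ .\label{power}
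\end{gather}
In particular $n\le2\tau/b$. The same estimates bound the finite-time
averages, so convergent sequences of averaging times always exist.

\pf{Proof of Theorem 1} Consider the complex vector
\[
 \bY=-2\langle\bp\psi,D_t\psi\rangle=2\gamma^{-1}\langle\bp\psi,f\rangle,
\]
the scalar product being antilinear in its first entry. It is a lattice
version of the projection on the translation mode used in the clean
theory~\cite{tdgl}. I derive three relations for it.

{\it (i) Force balance.} Fix $j$ and omit it. Let
$\Delta_\pm=(U^{\pm1}-1)\psi$, which have equal norms, and let $F_0$ and
$f_0$ be $F$ and $f$ without the term in $W$. Compute
$F_0(U^{\pm1}\psi)-F_0(\psi)$ once from Eq.~(\ref{U}) and once by
expanding about $\psi$:
\be
 \pm\delta\,\bR\cdot(\bJ\times\hat z)+\delta^2|\bR|^2N
 =2\re\langle\Delta_\pm,f_0\rangle-\tau\|\Delta_+\|^2+Z_\pm .
 \label{Z}
\ee
The quartic term is convex, so the remainders obey
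$Z_\pm\ge K[\Delta_\pm]\ge0$. Adding the two equations gives
\[
 Z_++Z_-\le C\delta^2N+2\tau\|\Delta_+\|^2
   +2\|f_0\|\,\|\Delta_++\Delta_-\| .
\]
Equation~(\ref{A}), applied to $\Delta_+$, gives
\[
 \|\Delta_++\Delta_-\|^2=\|(U-1)\Delta_+\|^2
 \le C\left(Z_++|\delta|\|\Delta_+\|^2\right).
\]
Absorbing $Z_+$ on the left, we find
\[
 Z_++Z_-\le C\left(\delta^2N+\epsilon\|\Delta_+\|^2+\|f_0\|^2\right).
\]
Now subtract the two equations (\ref{Z}) and use
$\Delta_+-\Delta_-=2i\bR\cdot\bp\psi$. This gives
\[
 \left|\bR\cdot\left[\delta\,\bJ\times\hat z-\im(\gamma\bY)\right]\right|
 \le\tfrac12(Z_++Z_-)+2wN^{1/2}\|\Delta_+\| .
\]
We have $\|f_0\|\le|\gamma|\|D_t\psi\|+wN^{1/2}$ and $w\le\epsilon$.
Averaging, for $j=1$ and $2$, therefore yields
\be
 \delta\,\bar\bJ\times\hat z=\gamma_1\im\bar\bY-\gamma_2\re\bar\bY
 +O\!\left(\frac{|\gamma|^2\cP}{\gamma_1}
   +\epsilon^2n+w\epsilon^{1/2}n\right).
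 \label{one}
\ee
The left side is the Lorentz force on the excess flux alone.

{\it (ii) Josephson relation.} By Eq.~(\ref{U}),
\[
 \frac{d}{dt}\langle\psi,\bR\cdot\bp\,\psi\rangle
 =\bR\cdot\bE\,\re\langle\psi,U\psi\rangle-\bR\cdot\re\bY
 +\re\big\langle\psi,[\phi(\br)-\phi(\br+\bR)]U\psi\big\rangle .
\]
The left side averages to zero because $N$ is bounded. Moreover
$\re\langle\psi,U\psi\rangle=N-\frac12\|\Delta_+\|^2$, and the last term
is at most $|\bR|\|\nabla\phi\|\|\psi\|_4^2$ in modulus.
Equations~(\ref{av}) and (\ref{power}) give
\be
 \re\bar\bY=n\bE+O\!\left(\epsilon n|\bE|
   +\sqrt{\frac{\tau n\cP}{b\sigma_n}}\right).
 \label{two}
\ee

{\it (iii) Chirality.} We have
$G\bY+is\,\hat z\times\bY=-2\langle{\cal G}\bp\psi,D_t\psi\rangle$. Take
the real part, average, and use Eqs.~(\ref{B}), (\ref{av}) and
(\ref{power}):
\be
 \hat z\times\im\bar\bY=s\,G\re\bar\bY
 +O\!\left(\sqrt{\frac{(\tau+\delta^2)n\cP}{\gamma_1}}\right).
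 \label{three}
\ee

Apply $\hat z\times$ to Eq.~(\ref{one}) and insert Eqs.~(\ref{three}) and
(\ref{two}). The result is
\[
 \delta\,\bar\bJ=n\left(s\gamma_1G\bE+\gamma_2\bE\times\hat z\right)
 +{\bf S},
\]
where ${\bf S}$ collects the errors of Eqs.~(\ref{one}), (\ref{two}) and
(\ref{three}) with weights of order $1$, $|\gamma|$ and $\gamma_1$. Put
$x=|\delta||\bar\bJ|$ and $y=|\gamma|n|\bE|$. By Eq.~(\ref{power}),
$n\cP\le xy/(|\gamma||\delta|)$ and $|\gamma|^2\cP/\gamma_1\le\theta x$.
With the definition (\ref{theta}) of $\theta$ this gives
\[
 |{\bf S}|\le C\theta(x+y)+Cn\left(\epsilon^2+w\epsilon^{1/2}\right).
\]
Since $x\le Cy+|{\bf S}|$, the term $C\theta x$ can be absorbed when
$\theta\le c$. This is Eq.~(\ref{main}). \hfill$\square$

\pf{Proof of Theorem 2} Constants may now depend also on $N_d$, $\gamma$,
$b$ and $\lambda$. For $c_1$ small we have $w\le\tau/2$, and by Lemma 2
small multiples of the lowest eigenfunction of $K$ have $F<0$.

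In any state with $F<0$ we have $K[\psi]\le2\tau N$ and $|F|\le2\tau N$.
Hence $Q[\psi]\le C|\delta|N$ and, by Eq.~(\ref{J}),
$|\bJ|\le C|\delta|^{1/2}N$. The Gagliardo--Nirenberg inequality on the
torus reads $\|v\|_6^3\le C\|v\|(|\Omega|\|\nabla v\|^2+\|v\|^2)$. Apply
it to the moduli $|\Phi|$ and $|\zeta|$ from Lemma 1, whose gradients are
bounded pointwise by $|\bka\Phi|$ and $|\bP\zeta|$. Since
$|\delta||\Omega|=2\pi N_d$, this gives $\|\psi\|_6^3\le CN^{3/2}$.

By Lemma 2 and the choice of $\lambda$,
$\|(K-\tau)\psi\|\ge c|\delta|N^{1/2}$. Therefore
$\|f\|\ge(c|\delta|-w-CbN)N^{1/2}$. This is at least
$\frac c2|\delta|N^{1/2}$ when $N\le N_1=c'|\delta|/b$, if $c'$ and $c_1$
are small. If instead $N\ge N_1$ and $F\ge-F_1$, where $F_1=bN_1^2/4$,
then
\[
 N^{1/2}\|f\|\ge\langle\psi,f\rangle=F+\tfrac b2\|\psi\|_4^4
 \ge\tfrac14bN^2\ge\tfrac14c'|\delta|N .
\]
Thus $\|f\|^2\ge c\delta^2N$ whenever $-F_1\le F<0$. In that range, and
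for $c_1$ small, Eq.~(\ref{F}) gives
\[
 \dot F\le\left(C|\bE||\delta|^{1/2}-c\delta^2\right)N
 \le-\frac{c\delta^2}{4\tau}|F| .
\]
So $F\le-F_1$ from some finite time on, and then $N\ge F_1/(2\tau)$. This
is the lower bound on $n$. The upper bound was noted after
Eq.~(\ref{power}). \hfill$\square$

\medskip
Strong pinning is not needed for any of this.

\st{Proposition 3} {\it Condition M holds for all sufficiently small
$V_0>0$ in each of the following cases.

(a) $V=V_0V_1$, with $V_1$ in an open dense set of smooth
$\Lambda$-periodic functions, and $B_0$ has one flux quantum per cell.

(b) $V=-V_0(\cos2\pi x+\cos2\pi y)$, and $B_0=2\pi p/q$ with $p,q$ any
coprime positive integers.}

\pf{Proof} (a) The lowest Landau level has one state for each $\bk$. Its
density is the Abrikosov density $\varrho(\br-\br_\bk)$, of mean one, and
$\br_\bk$ covers the cell once as $\bk$ covers the Brillouin zone.
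Analytic perturbation theory gives the simple eigenvalue
$B_0+V_0{\cal V}(\br_\bk)+O(V_0^2)$, with the same error for its
derivatives. Here ${\cal V}(\br')$ is the mean of
$V_1(\br)\varrho(\br-\br')$, the pinning energy of a rigid vortex lattice.
It suffices that ${\cal V}$ have a unique nondegenerate minimum, which is
an open condition on $V_1$.

To see that it is dense, let ${\bf b}_1,{\bf b}_2$ generate the reciprocal
lattice and let $\br_*$ be a minimum of ${\cal V}$. Subtracting any
positive multiple of $\sum_j\cos[{\bf b}_j\cdot(\br'-\br_*)]$ makes this
minimum unique and nondegenerate. A small change of $V_1$ achieves this,
because the Fourier coefficient of $\varrho$ at ${\bf b}_j$ has modulus
$e^{-|{\bf b}_j|^2/4B_0}\ne0$.

(b) Take $\Lambda=q{\mathbb Z}^2$. The magnetic translations by one unit
commute with $T_j$, $\bP_0$ and $V$. On $T$-periodic functions they
generate the algebra of $q\times q$ matrices. These functions therefore
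form a product ${\cal H}'\otimes{\mathbb C}^q$, with $\bP_0$ and $V$
acting on ${\cal H}'$ alone. Condition M holds with $d=q$ if the lowest
eigenvalue on ${\cal H}'$ has a unique nondegenerate minimum and is simple
there.

The lowest Landau level has dimension $p$ in ${\cal H}'$. The projection
of $V$ on it is $-\frac12V_0e^{-\pi^2/B_0}A$, where
$A=s_1+s_1^\dagger+s_2+s_2^\dagger$ is the Harper matrix. The $s_j$ are
magnetic translations of length $q/p$, with
$s_1s_2=e^{\pm2\pi iq/p}s_2s_1$ and $s_j^p=e^{i\vartheta_j}$. The angles
$\vartheta_j$ are affine coordinates on the Brillouin zone. Chambers'
relation~\cite{chambers} states that
\[
 \det(z-A)=\Theta(z)-2\cos\vartheta_1-2\cos\vartheta_2,
\]
with $\Theta$ a monic polynomial independent of the angles.

At $\vartheta=0$ we may take $s_1$ diagonal and $s_2$ a cyclic
permutation. By the Perron--Frobenius theorem the largest eigenvalue $z_0$
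of $A$ is then simple. Thus $\Theta(z_0)=4$, $\Theta'(z_0)>0$, and
$\Theta>4$ to the right of $z_0$. For $\vartheta\ne0$ the largest
eigenvalue is consequently below $z_0$, and near $\vartheta=0$ it equals
$z_0-|\vartheta|^2/\Theta'(z_0)+O(|\vartheta|^4)$. This simple, unique and
nondegenerate extremum persists under the analytic corrections of relative
order $V_0$. \hfill$\square$

\medskip
The physical content is clearest in the following limit. Let
$\gamma_2\ne0$, take $\tau=\lambda|\delta|$, and let $\delta\to0$ with
\be
 \delta^2+w|\delta|^{1/2}\ll|\bE|\le c_1|\delta|^{3/2}.
 \label{window}
\ee
This range is not empty when $w\ll|\delta|$. Choose the $y$ axis along a
principal axis of $G$, apply $\bE$ along it, and put
$\sigma_{xy}=\bar J_x/E_y$. Theorem 1 gives
\be
 \sigma_{xy}=\frac{\gamma_2n}{B-B_0}
 \left[1+O\!\left(\frac{|\gamma|}{|\gamma_2|}\theta_0\right)\right],
 \qquad
 \theta_0^2=\lambda\left(\frac{\gamma_1}{|\gamma|}
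   +\frac{|\gamma|}{b\sigma_n}\right),
 \label{sigma}
\ee
provided $\theta_0$ is small. Theorem 2 supplies solutions for which
$n/|\delta|$ stays bounded away from zero. Repeated periodically, they are
solutions on the infinite film.

The error in Eq.~(\ref{sigma}) is small in two regimes. For any material
constants it is small close to the transition line, where $\lambda$ is
small. For any fixed $\lambda$, however large, it is small when the Magnus
force dominates the friction and the normal conductivity is high, that is,
when $\gamma_1\ll|\gamma_2|/\lambda$ and $b\sigma_n\gg\lambda|\gamma|$. In
both regimes the Hall sign is that of the clean film just above $B_0$, and
the opposite just below.

For the cosine array, one small amplitude $V_0$ serves any finite set of
rational fields. Given $M$ such fields, there is thus an increasing
sequence of $2M$ fields, each with its own range of temperature and drive,
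along which the Hall sign alternates. The array and $\gamma_2$ are the
same throughout.

To compare with the vacancy theory, take $G=1$ and restore units. The
defect density is $n_d=|B-B_0|/\Phi_0$, with $\Phi_0$ the flux quantum.
With $\rho_s=2\gamma_2n$, which is the superfluid electron density per
unit area in the Galilean case $\gamma_2=1$, Eq.~(\ref{law}) becomes
\be
 \sigma_{xy}=\mp\frac{2e^2}{h}\frac{\rho_s}{n_d},\qquad
 \sigma_{xx}=\frac{2e^2}{h}\frac{\rho_s}{n_d}\,\frac{\eta_d}{\rho_sh/2},
 \qquad \eta_d=h\gamma_1n .
 \label{ao}
\ee
The upper sign is for vacancies. The inverse of this tensor is the
resistivity postulated in Eqs.~(4) and (5) of the first paper of
Ref.~\cite{ao}, for one species of defect. The viscosity $\eta_d$ is now
determined, and is given by the same expression for vacancies and
interstitials. The formula does not require the defects to be independent.

The result has definite limits.
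1.~It concerns the supercurrent. The normal current $\sigma_n\bE$ must be
added, and in the regime treated here it carries most of the longitudinal
current. A uniform normal Hall conductivity $\sigma^n_{xy}$ does not alter
Eqs.~(\ref{tdgl}) and adds to Eq.~(\ref{sigma}). The vacancies set the
sign of the total when $|\sigma^n_{xy}|<|\sigma_{xy}|$.
2.~The constants depend on $V$, and the range of fields shrinks as
$V_0\to0$. There is therefore no conflict with the clean theory.
3.~The theorems describe noiseless flux flow above depinning, and they
need a periodic component in the pinning. They do not address purely
random pinning, thermally activated motion at $\bE\to0$, or the scaling
exponent and Nernst effect discussed in Ref.~\cite{ao}.

In summary, the vacancy mechanism of the Hall anomaly follows from the
nonlinear TDGL equations near a matching field. The flux that responds to
the current is $B-B_0$, and the Hall conductivity takes its sign. A direct
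test is available in a patterned film of square or triangular symmetry,
close to the transition line and above depinning. After the normal
conductivity is subtracted, $\sigma_{xy}/\sigma_{xx}$ should be
$+\gamma_2/\gamma_1$ just above a matching field and $-\gamma_2/\gamma_1$
just below it.

\begin{thebibliography}{99}

\bibitem{charge} M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin and
V. M. Vinokur, arXiv:cond-mat/9503082; A. Auerbach and D. P. Arovas,
arXiv:1912.10062.

\bibitem{tdgl} A. T. Dorsey, Phys. Rev. B {\bf 46}, 8376 (1992);
N. B. Kopnin, B. I. Ivlev and V. A. Kalatsky, J. Low Temp. Phys.
{\bf 90}, 1 (1993); R. J. Troy and A. T. Dorsey, Phys. Rev. B {\bf 47},
2715 (1993).

\bibitem{vgfb} V. M. Vinokur, V. B. Geshkenbein, M. V. Feigel'man and
G. Blatter, Phys. Rev. Lett. {\bf 71}, 1242 (1993).

\bibitem{pin} Z. D. Wang, J. Dong and C. S. Ting, Phys. Rev. Lett.
{\bf 72}, 3875 (1994); N. B. Kopnin and V. M. Vinokur, Phys. Rev. Lett.
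{\bf 83}, 4864 (1999); R. Ikeda, Physica C {\bf 316}, 189 (1999).

\bibitem{ao} P. Ao, {\it Theory of Hall Anomaly in the Mixed State},
arXiv:cond-mat/9709331; J. Phys.: Condens. Matter {\bf 10}, L677 (1998).

\bibitem{guo} R. Guo, Y.-C. Chen and P. Ao, arXiv:2206.03384.

\bibitem{jja} P. Delsing {\it et al.}, arXiv:cond-mat/9805121.

\bibitem{zechner} G. Zechner {\it et al.}, arXiv:1809.01914.

\bibitem{nakai} N. Nakai, N. Hayashi and M. Machida, arXiv:0908.2864.

\bibitem{levels} R. Rammal and J. Bellissard, J. Phys. (France) {\bf 51},
1803 (1990); M.-C. Chang and Q. Niu, Phys. Rev. B {\bf 53}, 7010 (1996);
H. D. Cornean, B. Helffer and R. Purice, arXiv:1608.00432.

\bibitem{simon} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).

\bibitem{lk} J. M. Luttinger and W. Kohn, Phys. Rev. {\bf 97}, 869 (1955).

\bibitem{chambers} W. G. Chambers, Phys. Rev. {\bf 140}, A135 (1965).

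\end{thebibliography}

\newpage

\begin{center}
TABLE I. Flux Flow with and without a Pinning Array

\medskip
Leading terms of the supercurrent response for $G=1$.

\medskip
\begin{tabular}{|c|c|c|c|}\hline
 & CLEAN FILM & ABOVE MATCHING & BELOW MATCHING \\ \hline
Background & Uniform condensate & Pinned lattice $u$
 & Pinned lattice $u$ \\ \hline
Mobile objects & Vortices & Interstitials & Vacancies \\ \hline
Described as & Vortices of $\psi$ & Vortices of $\Phi$
 & Antivortices of $\Phi$ \\ \hline
Field felt & $B$ & $B-B_0>0$ & $B-B_0<0$ \\ \hline
$\sigma_{xx}$ & $\gamma_1n/B$ & $\gamma_1n/|B-B_0|$
 & $\gamma_1n/|B-B_0|$ \\ \hline
$\sigma_{xy}/\sigma_{xx}$ & $\gamma_2/\gamma_1$ & $\gamma_2/\gamma_1$
 & $-\gamma_2/\gamma_1$ \\ \hline
\end{tabular}
\end{center}

\end{document}
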